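\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newcommand{\BH}{\mathbb{H}}
\newcommand{\BR}{\mathbb{R}}
\newcommand{\BZ}{\mathbb{Z}}
\newcommand{\Mod}{\operatorname{Mod}}
\newcommand{\Lam}{\operatorname{Lam}}
\newcommand{\Homeo}{\operatorname{Homeo}}
\newcommand{\PSL}{\operatorname{PSL}}

\newtheorem{prop}{Proposition}[section]
\newtheorem{thm}[prop]{Theorem}
\newtheorem{lem}[prop]{Lemma}
\newtheorem{cor}[prop]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[prop]{Definition}
\newtheorem{ques}[prop]{Question}

\begin{document}

\title[Quasiconformal homogeneity and random laminations]{Quasiconformal homogeneity and invariant random laminations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
It is an open problem whether the quasiconformal homogeneity constants of hyperbolic surfaces, other than the disc, are bounded away from $1$. We obtain a universal bound, for surfaces of every topological type, when the mapping classes used lie in an amenable group. More generally, the bound holds when they preserve a random geodesic lamination or a geodesic current. The unrestricted problem is not settled here, but the bound follows for surfaces whose simple length spectrum has a gap of definite ratio.
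\end{abstract}

\maketitle

Let $\BH$ be the hyperbolic disc and $G=\PSL_2(\BR)$ its group of orientation preserving isometries. By a \emph{hyperbolic surface} we mean $S=\Gamma\backslash\BH$, where $\Gamma\le G$ is discrete, torsion-free and non-trivial. We do not assume that $\Gamma$ is finitely generated. Let $\Mod(S)$ be the group of homotopy classes of quasiconformal homeomorphisms of $S$, regarded as a discrete group.

\begin{defn}
Let $\Phi\le\Mod(S)$ and $K\ge1$. The surface $S$ is \emph{$(\Phi,K)$-homogeneous} if for all $x,y\in S$ there is a $K$-quasiconformal homeomorphism of $S$ which takes $x$ to $y$ and whose class lies in $\Phi$. When $\Phi=\Mod(S)$ we say that $S$ is \emph{$K$-homogeneous}.
\end{defn}

Quasiconformal homogeneity goes back to Gehring and Palka \cite{GP}. Bonfert-Taylor, Canary, Martin and Taylor \cite{BCMT} proved that in each dimension $n\ge3$ the homogeneity constants of non-simply connected hyperbolic manifolds are bounded away from $1$, and asked whether this remains true for surfaces. Their argument relies on quasiconformal rigidity, which fails in dimension two. See \cite{BCT} for a survey.

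A uniform bound is known for hyperelliptic surfaces \cite{BBCT}, for surfaces of genus zero \cite{KwM}, and when $\Phi$ consists of conformal automorphisms \cite{BBCT,BMRT}. Vlamis \cite{Vl} proposed to study the problem one class of subgroups $\Phi$ at a time. For closed surfaces he obtained a bound when $\Phi$ is finite, cyclic generated by a pure mapping class, a congruence subgroup of level at least three, or the Torelli group. The last case is also due to Greenfield \cite{Gr}. We treat all amenable groups, on all surfaces:

\begin{thm}\label{thm:main}
There is an absolute constant $K_0>1$ such that no hyperbolic surface is $(\Phi,K_0)$-homogeneous for an amenable group $\Phi$.
\end{thm}

On a closed surface an amenable group of mapping classes is virtually abelian. In infinite type there is no such restriction, since every finitely generated amenable group is the deck group of a cover of a closed surface. The proof uses no classification of mapping classes or of subgroups. It uses only an invariant measure on a compact space of laminations.

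A \emph{lamination} is a non-empty closed set of complete unoriented geodesics of $\BH$, no two of which cross. Let $\Lam$ be the space of laminations with the Chabauty topology. It is locally compact, and the laminations having a leaf in a given compact set of geodesics form a compact subset. Since crossing is determined by the cyclic order of the endpoints, $\Homeo^+(\partial\BH)$ acts on $\Lam$.

Given $\Phi\le\Mod(S)$, consider all lifts to $\BH$ of all quasiconformal representatives of elements of $\Phi$. Their boundary values form a group $\Lambda(\Phi)\le\Homeo^+(\partial\BH)$, in which $\Gamma$ is normal. Theorem \ref{thm:main} is deduced from:

\begin{thm}\label{thm:measure}
There is an absolute constant $K_0>1$ such that if a hyperbolic surface is $(\Phi,K_0)$-homogeneous, then $\Lambda(\Phi)$ preserves no non-zero Radon measure on $\Lam$.
\end{thm}

This also has a consequence in which the mapping classes are unrestricted:

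\begin{cor}\label{cor:spectrum}
Let $1<K\le K_0$. Suppose that for some $t$ the surface $S$ has a simple closed geodesic of length at most $t$, but none with length in $(t,Kt]$. Then $S$ is not $K$-homogeneous.
\end{cor}

There is no bound on $t$, or on the injectivity radius, in this statement. The constant $K_0$ comes from compactness and is not explicit.

\section{Proofs}\label{sec:proofs}

Let $o$ be the center of $\BH$ and identify $\partial\BH$ with $\BR/2\pi\BZ$. We write $\angle_x$ for the visual angle at $x\in\BH$, and set
$$
 \|u\|=\max_{\xi\in\partial\BH}\angle_o(u\xi,\xi),\qquad u\in\Homeo^+(\partial\BH).
$$
A circle homeomorphism is called \emph{$K$-quasisymmetric} if it has a $K$-quasiconformal extension to $\BH$.

We shall use the standard compactness theorem \cite{Ah}. For fixed $K$ and $R$, the $K$-quasiconformal homeomorphisms of $\BH$ which move $o$ by at most $R$ form a compact family, for uniform convergence on the closed disc. So do those which fix three given boundary points. If the dilatations in such a family tend to $1$, every limit belongs to $G$.

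\begin{lem}\label{lem:first}
If $S$ is $(\Phi,K)$-homogeneous, then the limit set of $\Gamma$ is $\partial\BH$, and $\Lambda(\Phi)/\Gamma$ is a quotient of $\Phi$.
\end{lem}

\begin{proof}
The first assertion is from \cite{BCMT}, and we recall the argument. Fix $\gamma\in\Gamma\setminus\{1\}$. Given $x\in\BH$, choose a $K$-quasiconformal lift $f$ with $fo=x$. The non-trivial element $f\gamma f^{-1}\in\Gamma$ moves $x$ by $d(fo,f\gamma o)$, which by compactness is bounded independently of $x$. If the limit set were a proper subset of the circle, some half-plane would be disjoint from all its non-trivial translates. This is impossible, as a half-plane contains arbitrarily large balls.

A homeomorphism homotopic to the identity has a lift commuting with $\Gamma$. Its boundary value fixes the attracting point of every hyperbolic element, and hence is the identity. This gives the second assertion.
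\end{proof}

In particular $\Gamma$ is non-elementary, and the axes of its hyperbolic elements are dense in the space of geodesics.

\begin{defn}
A group $\Lambda\le\Homeo^+(\partial\BH)$ is \emph{$\delta$-dense} if for all $g,h\in G$ there is $f\in\Lambda$ with $\|gfh\|<\delta$.
\end{defn}

Homogeneity allows one to move points. The next lemma shows that one can also prescribe directions.

\begin{lem}\label{lem:dense}
For every $\delta>0$ there is $K>1$ such that $\Lambda(\Phi)$ is $\delta$-dense whenever a hyperbolic surface is $(\Phi,K)$-homogeneous.
\end{lem}

\begin{proof}
Suppose not. Then there are $K_n\to1$, $(\Phi_n,K_n)$-homogeneous surfaces $\Gamma_n\backslash\BH$, and $g_n,h_n\in G$, such that $\|g_nfh_n\|\ge\delta$ for all $f\in\Lambda(\Phi_n)$. After conjugating $\Gamma_n$ we may assume that $h_n=1$. Let $L_n$ be the group of lifts whose boundary values form $\Lambda(\Phi_n)$.

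Fix a non-principal ultrafilter $\omega$. Let $P$ be the set of $\omega$-limits of sequences $u_n\in L_n$ whose dilatations tend to $1$ and for which $d(o,u_no)$ is bounded. By compactness, $P$ is a subgroup of $G$ acting transitively on $\BH$. Its closure has dimension at least two, so it is either $G$ or the stabilizer of a boundary point.

Suppose first that $P$ is dense. Choose $K_n$-quasiconformal $v_n\in L_n$ with $v_no=g_n^{-1}o$. Then $g_nv_n$ converges along $\omega$ to a rotation $k$. Pick $u=\lim_\omega u_n\in P$ with $\|ku\|<\delta$. For $\omega$-almost all $n$ we get $\|g_nv_nu_n\|<\delta$, a contradiction.

Suppose now that $P$ fixes $\xi\in\partial\BH$, and put $\eta=1/20$. We claim that for $\omega$-almost all $n$, any two $K_n$-quasiconformal maps $f,f'\in L_n$ satisfy
\begin{equation}\label{eq:field}
 d(fo,f'o)\le1\quad\Longrightarrow\quad \angle_{fo}(f\xi,f'\xi)<\eta .
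\end{equation}
Otherwise take violating pairs $f_n,f_n'$, and $a_n\in G$ with $a_nf_no=o$. The maps $a_nf_n$ and $a_nf_n'$ converge along $\omega$ to some $b,b'\in G$. Since $b^{-1}b'=\lim_\omega f_n^{-1}f_n'$ lies in $P$, we have $b\xi=b'\xi$. Hence the angles in question tend to $0$, which proves the claim.

Fix $n$ for which \eqref{eq:field} holds. By density of axes, there are a hyperbolic $\gamma\in\Gamma_n$, with attracting point $\gamma^+$, and a point $x_0$ on its axis, such that
$$
 d(o,x_0)\le1,\qquad |\angle_{x_0}(\gamma^+,\xi)-\pi/2|<\eta .
$$
Replacing $\gamma$ by a power, we may write its translation length as $ms$, with $m$ a positive integer and $s\in[1/2,1]$. Let $x_j$ be the point at distance $js$ from $x_0$ in the direction of $\gamma^+$. For $0\le j<m$ choose a $K_n$-quasiconformal $f_j\in L_n$ with $f_jo=x_j$, and put $f_m=\gamma f_0$. The angles
$$
 \theta_j=\angle_{x_j}(\gamma^+,f_j\xi),\qquad 0\le j\le m,
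$$
satisfy $\theta_m=\theta_0$. Applying \eqref{eq:field} to $f_0$ and the identity gives $|\theta_0-\pi/2|<2\eta$.

Let $\theta$ be the visual angle between $\gamma^+$ and a fixed boundary point. When the base point moves a distance $s$ towards $\gamma^+$, the quantity $\tan(\theta/2)$ is multiplied by $e^s$. Thus \eqref{eq:field}, applied to $f_{j+1}$ and $f_j$, gives
$$
 \theta_{j+1}>\varphi(\theta_j)-\eta,\qquad\text{where}\quad
 \varphi(\theta)=2\arctan\big(e^{1/2}\tan(\theta/2)\big)
$$
and $\varphi(\pi)=\pi$. The function $\varphi$ is increasing, and $\varphi(\theta)>\theta+0.4$ for $|\theta-\pi/2|\le0.1$. So $\theta_j\ge\theta_0$ implies $\theta_{j+1}>\theta_0$. By induction $\theta_m>\theta_0$, again a contradiction.
\end{proof}

A \emph{box} $[a,b]\times[c,d]$, where $a,b,c,d\in\partial\BH$ are distinct and in cyclic order, is the compact set of geodesics having one endpoint in each of these two arcs. Its \emph{dual} is $[b,c]\times[d,a]$. For $0<s<\pi/2$ put
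$$
 B(\theta,s)=[\theta-s,\theta+s]\times[\theta+\pi-s,\theta+\pi+s].
$$
Every box is a $G$-translate of $B(0,s)$ for a unique $s$, which we call its \emph{size}. The sizes of a box and of its dual add up to $\pi/2$. A \emph{square} is a box of size $\pi/4$.

The main step is that an invariant measure bounds the distortion of all elements of a sufficiently dense group, and that the bound does not depend on the measure.

\begin{prop}\label{prop:qs}
There is an absolute constant $K_1$ with the following property. If $\Lambda\le\Homeo^+(\partial\BH)$ is $\frac{\pi}{64}$-dense and preserves a non-zero Radon measure $\mu$ on $\Lam$, then every element of $\Lambda$ is $K_1$-quasisymmetric.
\end{prop}

\begin{proof}
For a box $B$ set
$$
 p(B)=\mu(\{\lambda\in\Lam:\lambda\text{ has a leaf in }B\}).
$$
This is finite, monotone in $B$, and $\Lambda$-invariant.

Let $B=hB(0,s)$ and $B'=g^{-1}B(0,s')$, with $g,h\in G$. If $s'\ge s+\pi/64$, then any $f\in\Lambda$ with $\|gfh\|<\pi/64$ maps $B$ into $B'$. Hence
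\begin{equation}\label{eq:compare}
 \operatorname{size}(B')\ge\operatorname{size}(B)+\pi/64\quad\Longrightarrow\quad p(B')\ge p(B).
\end{equation}
Put $B_0=B(0,\pi/8)$ and $p_0=p(B_0)$. Countably many boxes of size $\pi/64$ cover the space of geodesics, so $p$ is positive on one of them. By \eqref{eq:compare} we have $p_0>0$, and $p(B)\ge p_0$ for every square $B$.

The boxes $B_\pm=B(\pm\pi/16,\pi/32)$ are contained in $B_0$, and every geodesic in $B_+$ crosses every geodesic in $B_-$. No lamination has leaves in both, so
$$
 p(B_+)+p(B_-)\le p_0 .
$$
By \eqref{eq:compare} again, $p(B)\le p_0/2$ for every box $B$ of size at most $\pi/64$.

Let $f\in\Lambda$. Since $f$ preserves $p$, it maps every square to a box of size greater than $\pi/64$. The dual of a square is a square, so this size is also less than $\pi/2-\pi/64$.

Pass to the upper half-plane, and compose $f$ with an element of $G$ so that it fixes $\infty$. For $x\in\BR$ and $t>0$ the box $[x-t,x]\times[x+t,\infty]$ is a square. It follows that the ratio
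$$
 \frac{f(x+t)-f(x)}{f(x)-f(x-t)}
$$
lies between two positive absolute constants. By the Beurling--Ahlfors theorem \cite{Ah}, $f$ has a quasiconformal extension whose dilatation depends only on these constants.
\end{proof}

Two further results are needed. The first is Markovic's theorem \cite{Ma}: for every $K_1$ there is $K_2$ such that any group of $K_1$-quasisymmetric maps of the circle is conjugated into $G$ by a $K_2$-quasisymmetric map. The second is Siegel's theorem \cite{Si}, the two-dimensional case of the Kazhdan--Margulis theorem \cite{KM}: the covolumes of discrete subgroups of $G$ are bounded below by a positive constant. A lower bound of this kind is also the last step in \cite{BCMT}.

\begin{lem}\label{lem:KM}
There is $\delta_1>0$ such that a group $\Lambda$ of $K_1$-quasisymmetric maps, which contains a non-elementary Fuchsian group $\Gamma$ as a normal subgroup, is never $\delta_1$-dense.
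\end{lem}

\begin{proof}
Let $U\subset G$ be an identity neighbourhood whose Haar measure is below Siegel's bound, and fix three distinct points $z_1,z_2,z_3\in\partial\BH$. There is $\varepsilon>0$ such that an element of $G$ which moves each $z_i$ by less than $\varepsilon$ lies in $U$. The $K_2$-quasisymmetric maps fixing the $z_i$ are equicontinuous. Choose $\delta_1$ so that they send points at distance less than $\delta_1$ to points at distance less than $\varepsilon$.

Let $\psi$ be $K_2$-quasisymmetric with $F=\psi\Lambda\psi^{-1}\le G$. The subgroup $\psi\Gamma\psi^{-1}$ is discrete and non-elementary, as both properties are preserved by topological conjugacy. Its normalizer in $G$ is therefore discrete, and so is $F$.

Suppose that $\Lambda$ is $\delta_1$-dense, and let $a\in G$. Choose $g,h\in G$ so that
$$
 \alpha=a\psi g^{-1}\qquad\text{and}\qquad\beta=h^{-1}\psi^{-1}
$$
fix the $z_i$. Take $f\in\Lambda$ with $\|gfh\|<\delta_1$. Then the M\"obius map
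$$
 a\,(\psi f\psi^{-1})=\alpha\,(gfh)\,\beta
$$
moves each $z_i$ by less than $\varepsilon$, so it lies in $U$. Thus $G=UF$, and the covolume of $F$ is at most the measure of $U$. This contradicts the choice of $U$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:measure}]
Let $K_0$ be the constant given by Lemma \ref{lem:dense} for $\delta=\min\{\delta_1,\pi/64\}$. If $S$ is $(\Phi,K_0)$-homogeneous then $\Lambda(\Phi)$ is $\delta$-dense, and its normal subgroup $\Gamma$ is non-elementary by Lemma \ref{lem:first}. If it preserved a non-zero Radon measure on $\Lam$, all its elements would be $K_1$-quasisymmetric by Proposition \ref{prop:qs}, contrary to Lemma \ref{lem:KM}.
\end{proof}

Call a lamination \emph{maximal} if every geodesic which is not a leaf crosses a leaf. This property is invariant under $\Homeo^+(\partial\BH)$. It holds exactly when all complementary regions are ideal triangles, since a region with four or more ideal points contains a diagonal. An ideal triangle has inradius $\log\sqrt3<1$, so every maximal lamination has a leaf meeting the closed unit ball around $o$. Hence the maximal laminations lie in a compact subset of $\Lam$.

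\begin{proof}[Proof of Theorem \ref{thm:main}]
Suppose that $S$ is $(\Phi,K_0)$-homogeneous and $\Phi$ is amenable. By Lemma \ref{lem:first} the limit set of $\Gamma$ is the whole circle. Such a surface is a union of geodesic pairs of pants with disjoint interiors, cusps being allowed. This is classical in finite type; for infinite type see \cite{AR,BS}.

Cut each pair of pants into two ideal triangles, along three disjoint simple geodesics whose ends spiral to the boundary or go out a cusp. The lifts of the open triangles are disjoint and their union is dense in $\BH$. The closure of the set of their sides is therefore a $\Gamma$-invariant maximal lamination $\lambda_0$.

Let $Y\subset\Lam$ be the closure of the $\Lambda(\Phi)$-orbit of $\lambda_0$. The orbit consists of maximal laminations, so $Y$ is compact. Since $\Gamma$ is normal in $\Lambda(\Phi)$ and fixes $\lambda_0$, it acts trivially on $Y$. By Lemma \ref{lem:first} the group $\Lambda(\Phi)/\Gamma$ is amenable, so it preserves a probability measure on $Y$. This contradicts Theorem \ref{thm:measure}.
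\end{proof}

\section{The case of an invariant current}

A \emph{geodesic current} on $S$ is a $\Gamma$-invariant Radon measure on the space of geodesics of $\BH$. Regarding a geodesic as a lamination with one leaf embeds this space properly in $\Lam$. So Theorem \ref{thm:measure} applies to currents, and covers many non-amenable groups as well:

\begin{thm}\label{thm:current}
A hyperbolic surface $S$ is not $(\Phi,K_0)$-homogeneous in either of the following cases:
\begin{enumerate}
\item $\Lambda(\Phi)$ preserves a non-zero geodesic current.
\item There is some $K<\infty$, however large, such that every element of $\Phi$ has a $K$-quasiconformal representative.
\end{enumerate}
\end{thm}

\begin{proof}
Only (2) remains to be proved. Suppose that $S$ is $(\Phi,K_0)$-homogeneous. By Lemma \ref{lem:first}, the boundary values of the lifts of a map depend only on its class. So all elements of $\Lambda(\Phi)$ are $K$-quasisymmetric, and by \cite{Ma} a circle homeomorphism conjugates $\Lambda(\Phi)$ into $G$. Pulling back the $G$-invariant Liouville measure on geodesics gives an invariant current, and (1) applies.
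\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:spectrum}]
Suppose that $S$ is $K$-homogeneous. Let $\Phi$ be generated by the classes of its $K$-quasiconformal homeomorphisms, so that $S$ is $(\Phi,K_0)$-homogeneous. Such a homeomorphism and its inverse increase the length of a closed geodesic by a factor of at most $K$. This is Wolpert's inequality \cite{Wo}, and its proof by moduli of annular covers applies to every hyperbolic surface.

Hence $\Phi$ preserves the non-empty set of simple closed geodesics of length at most $t$. Since $\Gamma$ is discrete, only finitely many lifts of these geodesics meet a given compact subset of $\BH$. The counting measure on the lifts is thus a non-zero $\Lambda(\Phi)$-invariant current, contrary to Theorem \ref{thm:current}.
\end{proof}

\section{General groups}

Amenability was used only to find an invariant measure on the compact set $Y$. Recall that a subgroup $\Psi\le\Phi$ is \emph{co-amenable} if every compact $\Phi$-space with a $\Psi$-invariant probability measure also has a $\Phi$-invariant one. Taking for $\lambda_0$ a lamination fixed by $\Psi$, the same proof gives:

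\begin{thm}
Suppose that $\Phi$ has a co-amenable subgroup $\Psi$ such that $\Lambda(\Psi)$ preserves a maximal lamination. Then $S$ is not $(\Phi,K_0)$-homogeneous.
\end{thm}

Our method does not reach the problem of \cite{BCMT} in full. On a closed surface, two independent pseudo-Anosov classes preserve no probability measure on the space of laminations of the surface, however small their dilatations are. The simplest case left open is the following.

\begin{ques}
Is there $K>1$ such that no closed hyperbolic surface is $(\Phi,K)$-homogeneous for a group $\Phi$ generated by two finite subgroups?
\end{ques}

\end{document}
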